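\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assume}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Tightness of planar cover times with free boundary\\ via comparison of resistance metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the cover time of the $N\times N$ grid up to the order of its fluctuations: it equals
$\frac{2}{\pi}N^2\log N\,(2\log N-\log\log N+O(1))$, with an error bounded in $L^1$.
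Such precision was known for periodic and wired boundary conditions, but not for the free one, where the boundary takes as long to cover as the interior to leading order.
The main tool is a new comparison inequality with constant one, which comes from the expression of the Green function in terms of the resistance metric.
It yields a tightness criterion that involves only mean hitting times.
We also apply the criterion to the two-dimensional Bouchaud trap model and to reflecting Brownian motion in a planar domain.
\end{abstract}

\tableofcontents

\section{Introduction}

The cover time of a Markov process is the time it needs to visit every part of its state space.
It is hard to analyse in two dimensions, because the points visited last are correlated on all scales.
Dembo, Peres, Rosen and Zeitouni \cite{DPRZ} found its leading order on the torus and recorded Aldous's question about its fluctuations.
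Bramson and Zeitouni \cite[Conjecture 5.1]{BZ09} conjectured that the square root of the normalized cover time is tight around its median.
The following is now known.
\begin{itemize}
\item Ding \cite{Ding} bounded the second-order term for the torus and the wired box. Belius and Kistler \cite{BK} and Abe \cite{Abe} identified it for the continuous and the discrete torus, respectively.
\item Belius, Rosen and Zeitouni \cite{BRZ2} proved tightness on the round sphere.
\item Louidor and Saglietti proved tightness \cite{LS1} and a limit law \cite{LS2} for planar domains with wired boundary.
\item The recent preprints \cite{DRZ} and \cite{Zhou} give limit laws for the continuous and the discrete torus.
\end{itemize}
In all these works the boundary is absent or wired.
The third classical boundary condition is the free one, whose basic example is the ordinary grid graph.
To our knowledge, nothing beyond the leading order was known in this case (for that order, see \cite[Section 9]{DPRZ} and \cite{Zhai}).
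We settle the tightness problem for the grid, with an explicit centering.

Let $\Lambda_N=\{1,\dots,N\}^2$, with nearest-neighbour edges.
Put $\delta_i(y)=y_i\wedge(N+1-y_i)$ and $\partial\Lambda_N=\{y:\delta_1(y)\wedge\delta_2(y)=1\}$. For $N\ge3$, define
\[
t_N=2(\log N)^2-\log N\log\log N,\qquad t_N^{\partial}=2(\log N)^2-2\log N\log\log N .
\]

\begin{thm}\label{main}
Let $\tau_N$ and $\tau^\partial_N$ be the numbers of steps that simple random walk on $\Lambda_N$ needs to visit all of $\Lambda_N$ and all of $\partial\Lambda_N$.
There is a universal constant $C$ such that, for every $N\ge 3$ and every starting point,
\[
E\Big|\tau_N-\frac2\pi N^2t_N\Big|\le CN^2\log N,\qquad
E\Big|\tau^\partial_N-\frac2\pi N^2t^\partial_N\Big|\le CN^2\log N .
\]
Moreover, $\inf_{t\in\R}E|\tau_N-t|\ge C^{-1}N^2\log N$ for all large $N$.
\end{thm}

In particular, $\sqrt{\tau_N}/N-\frac{2}{\sqrt\pi}(\log N-\frac14\log\log N)$ is tight.
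By Markov's inequality, the last vertex visited lies on the boundary with probability $O(1/\log\log N)$.
We do not prove convergence in law.

\begin{rmk}
The free boundary is not a small perturbation.
In units of $\frac2\pi N^2$, a vertex at distance $N^\alpha$ from a side has mean hitting time about $(2-\alpha)\log N$, and there are about $N^{1+\alpha}$ such vertices.
A union bound therefore gives the leading constant $\max_\alpha(2-\alpha)(1+\alpha)=9/4$ instead of $2$.
Theorem \ref{main} shows that the boundary and the interior are distinguished only by the second-order term.
\end{rmk}

Our method starts from the formula
\begin{equation}\label{green}
g_y(x,z)=\tfrac12\big(R(x,y)+R(y,z)-R(x,z)\big)
\end{equation}
for the Green function of a process killed at $y$, where $R$ is the resistance metric.
Oishi \cite{Oishi}, building on Croydon \cite{Cr}, used it to turn a comparison of two resistance metrics into a quantitative comparison of resolvents, semigroups and heat kernels.
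We use it for the same purpose for cover times, which \cite{Oishi} does not consider.
The new step is to sum \eqref{green} along one random cycle that serves both processes.

\begin{thm}\label{network}
Consider two connected electrical networks on the same finite set $W$, with resistance metrics $R,R'$ and speed measures $\mu,\mu'$.
Let $\C_+$ and $\C_+'$ be the times that the associated walks, started at $o\in W$, need to cover $W$ and return to $o$.
There is a random sequence $o=x_0,x_1,\dots,x_m,x_{m+1}=o$ such that
\[
\frac{E[\C_+]}{\mu(W)}=\frac12E\sum_{i=0}^mR(x_i,x_{i+1}),\qquad
\frac{E[\C_+']}{\mu'(W)}=\frac12E\sum_{i=0}^mR'(x_i,x_{i+1}).
\]
In particular, $\mu(W)R\le L\mu'(W)R'$ implies $E[\C_+]\le L\,E[\C_+']$.
\end{thm}

\begin{rmk}
Ding, Lee and Peres \cite{DLP} proved such a comparison with $O(L)$ in place of $L$.
The constant in Theorem \ref{network} is optimal, and it gives a form of Rayleigh's monotonicity principle: $E[\C_+]/\mu(W)$ cannot increase when conductances are increased.
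\end{rmk}

We deduce Theorem \ref{main} from a general criterion.
Let $X$ be a right-continuous strong Markov process on a metric space $F$.
Let $(A_x)_{x\in V}$ be finitely many disjoint closed subsets of $F$ whose hitting times $\sigma_x=\inf\{t\ge0:X_t\in A_x\}$ are almost surely finite, and set $\C(V)=\max_{x\in V}\sigma_x$.
For $r\ge1$ and $y\in\Lambda_N$, define
\[
D(r,y)=\log r+\log_+\frac{r}{\delta_1(y)}+\log_+\frac{r}{\delta_2(y)}+\log_+\frac{r}{\delta_1(y)\vee\delta_2(y)} .
\]

\begin{assume}
Fix $K\ge1$. In each condition, $x\ne y$ range over $V$ and $z$ ranges over $A_x$.
\begin{itemize}
\item[(A1)] $V\subseteq\Lambda_N$, $E_z[\sigma_y]\le D(|x-y|,y)+K$, and $\sup_{z'\in F}E_{z'}[\sigma_y]\le D(N,y)+K$.
\item[(A2)] $V=\Lambda_N$ and $E_z[\sigma_y]\ge\log|x-y|-K$.
\item[(A3)] $V=\{1,\dots,N\}\times\{1\}$ and $E_z[\sigma_y]\ge2\log|x-y|-K$.
\end{itemize}
\end{assume}

\begin{thm}\label{criterion}
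There is $C=C(K)$ such that the following hold for every $N\ge3$ and every starting point.
\begin{itemize}
\item[(i)] Under {\rm(A1)}, $E(\C(V)-t_N)_+\le C\log N$. If also $V\subseteq\partial\Lambda_N$, then $E(\C(V)-t^\partial_N)_+\le C\log N$.
\item[(ii)] Under {\rm(A2)}, $E[\C(V)]\ge t_N-C\log N$. Under {\rm(A3)}, $E[\C(V)]\ge t^\partial_N-C\log N$.
\end{itemize}
\end{thm}

The process $X$ need not be reversible, and no information on its excursions is required.

The proof has two steps.
First, we compare $X$ with a random walk on a tree.
This extends the method of Matthews \cite{Mat}, who inspects the targets in a uniformly random order.
We inspect them in the reverse of the order in which a second process visits them.
The resulting inequality plays the role that the Sudakov--Fernique inequality plays for Gaussian maxima in \cite{BZ12,DiRZ}.
Second, we estimate the cover times of two inhomogeneous trees.
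For this we use Bramson's barrier method \cite{Br}, in the form involving Bessel processes that was developed for cover times in \cite{DZ,BK,BRZ1}.

Section \ref{pre} collects known facts.
Section \ref{comp} proves the comparison inequalities, Section \ref{trees} treats the trees, and Section \ref{cover} proves Theorem \ref{criterion}.
Section \ref{ex} applies it to the grid, to the Bouchaud trap model and to reflecting Brownian motion.

We use the following notation.
\begin{itemize}
\item On $\Z^2$, $|\cdot|$ is the maximum norm. We write $a_+=a\vee0$ and $\log_+a=(\log a)_+$.
\item The constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $K$ and, in Section \ref{rbm}, on the domain.
\end{itemize}

\section{Preliminaries}\label{pre}

\subsection{Electrical networks}

Let $W$ be a finite connected network with conductances $c_{xy}$ and resistance metric $R$, and let $\mu$ be a measure of full support on $W$.
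The associated walk has generator $\mu(x)^{-1}\sum_yc_{xy}(f(y)-f(x))$.
Its local time at $z$ is the time spent at $z$ divided by $\mu(z)$.
For the walk started at $x$, the mean local time at $z$ before hitting $y$ is $g_y(x,z)$, given by \eqref{green} (see \cite[Lemma 3.1]{Cr}). Hence
\begin{equation}\label{hit}
E_x[\sigma_y]=\sum_{z\in W}g_y(x,z)\mu(z).
\end{equation}
If $x_{m+1}=x_0$, then summing \eqref{green} gives, for every $z$,
\begin{equation}\label{cycle}
\sum_{i=0}^m g_{x_{i+1}}(x_i,z)=\frac12\sum_{i=0}^mR(x_i,x_{i+1}).
\end{equation}
The right-hand side does not change when the sequence is reversed. This is the cycle identity of \cite{CTW}.

Given a root $o\in W$ and a set $V\subseteq W\setminus\{o\}$, start the walk at $o$.
We write $T(V)$ for its local time at $o$ at the moment when it has visited all of $V$.

\subsection{Local times on trees}

Suppose that $W$ is a tree, and regard edge resistances as lengths.
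The height of a point is its distance from $o$.
By \eqref{green}, $g_y(x,o)$ is the distance from $y$ to the last common ancestor of $x$ and $y$.

Stop the walk when its local time at $o$ reaches $a^2/2$, and write $Z_v^2/2$ for the local time at $v$. Then, almost surely,
\[
T(V)>a^2/2\iff Z_x=0\text{ for some }x\in V .
\]
Given that a vertex has local time $\ell$, a child at distance $r$ has as its local time the sum of a Poisson$(\ell/r)$ number of independent exponential variables of mean $r$.
Different branches are conditionally independent.
This is the Ray--Knight description: $Z$ can be interpolated along the edges so that, along each ray, it is a Bessel process of dimension $0$ started at $a$, and rays evolve independently after they separate.
Thus $dZ_s=dB_s-ds/(2Z_s)$ until absorption at $0$, where $B$ is a Brownian motion.
We use two standard facts (see \cite[Chapter XI]{RY}).
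\begin{itemize}
\item[(B1)] $P(Z_s=0)=e^{-a^2/(2s)}$.
\item[(B2)] On paths that stay positive on $[0,s]$, the law of $Z$ has density $\sqrt{a/B_s}\,\exp(-\frac38\int_0^sB_u^{-2}du)$ with respect to that of a Brownian motion $B$ started at $a$.
\end{itemize}

\section{Comparison of cover times}\label{comp}

In this section we prove Theorem \ref{network} and the following result.

\begin{thm}\label{compare}
Let $X$ and $(A_x)_{x\in V}$ be as in the introduction, with any starting point.
Suppose that $V$ is also a set of vertices of a network with root $o\notin V$.
\begin{itemize}
\item[(i)] Assume that $E_z[\sigma_y]\le g_y(x,o)$ for all $x\ne y$ in $V$ and $z\in A_x$, and that $E_z[\sigma_y]\le R(o,y)$ for all $y\in V$ and $z\in F$. Then
\[
E(\C(V)-t)_+\le E(T(V)-t)_+,\qquad t\ge0 .
\]
\item[(ii)] Assume that $E_z[\sigma_y]\ge g_y(x,o)$ for all $x\ne y$ in $V$ and $z\in A_x$. Then
\[
E[\C(V)]\ge E[T(V)]-\max_{y\in V}R(o,y).
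\]
\end{itemize}
\end{thm}

Let $(\sigma_x)_{x\in V}$ be almost surely finite and distinct stopping times of a filtration $(\F_t)$.
Let $(\sigma'_x)_{x\in V}$ be almost surely distinct and independent of $\F_\infty$.
Call $x$ \emph{maximal} if no $z\in V$ satisfies both $\sigma_z>\sigma_x$ and $\sigma'_z>\sigma'_x$.
List the maximal points as $x_1,\dots,x_m$ in increasing order of $\sigma$.
This is also the decreasing order of $\sigma'$.
Put $x_0=x_{m+1}=o$.

\begin{lem}\label{tour}
Let $T_x\ge0$ be $\F_{\sigma_x}$-measurable, with $T_x\le T_y$ on $\{\sigma_x<\sigma_y\}$.
Let $H\ge0$ be a deterministic function such that, for $x\ne y$ in $V$,
\[
E[T_y]\le H(o,y),\qquad E[T_y-T_x\mid\F_{\sigma_x}]\le H(x,y)\ \text{ on }\{\sigma_x<\sigma_y\}.
\]
Then $E[\max_xT_x]\le E\sum_{i=0}^{m-1}H(x_i,x_{i+1})$.
The same holds with these three inequalities reversed.
\end{lem}

\begin{proof}
For $x\ne y$ in $V$, let $I_{xy}$ be the event that $(x,y)=(x_i,x_{i+1})$ for some $i$. We claim that
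\[
I_{xy}=\{\sigma_x<\sigma_y,\ \sigma'_y<\sigma'_x\}\cap\{\text{no $z$ has both }\sigma_z>\sigma_x\text{ and }\sigma'_z>\sigma'_y\}.
\]
On the right-hand event, $x$ and $y$ are maximal and no maximal point lies between them in the list.
Conversely, let $x$ and $y$ be consecutive, and suppose that some $z$ has $\sigma_z>\sigma_x$ and $\sigma'_z>\sigma'_y$.
Among such $z$, the one with the largest $\sigma_z$ is maximal and lies strictly between $x$ and $y$, a contradiction.

It follows that $I_{xy}\in\F_{\sigma_x}$ once $\sigma'$ is fixed.
The point $x_1$ maximizes $\sigma'$, so it is determined by $\sigma'$.
The point $x_m$ maximizes $\sigma$, so
\[
\max_xT_x=T_{x_1}+\sum_{x\ne y}(T_y-T_x)1_{I_{xy}} .
\]
Condition on $\sigma'$ and apply the assumptions to each term.
\end{proof}

Exchanging the roles of $\sigma$ and $\sigma'$ gives the same maximal points in the reverse order.
Both theorems follow from this symmetry and \eqref{cycle}.

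\begin{proof}[Proof of Theorem \ref{network}]
Run the two walks independently, and let $\sigma,\sigma'$ be their hitting times of the points of $V=W\setminus\{o\}$.
By the strong Markov property, Lemma \ref{tour} holds with equality for $T_x=\sigma_x$ and $H(x,y)=E_x[\sigma_y]$.
The first walk completes its cover at $x_m$, so
\[
E[\C_+]=E\sum_{i=0}^mH(x_i,x_{i+1}).
\]
Now use \eqref{hit} and \eqref{cycle}.
The same argument applies to the second walk along the reversed sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
Let $\sigma'$ be the hitting times of an independent walk on the network, started at $o$.
Apply Lemma \ref{tour} to this walk, with its local time at $o$ at time $\sigma'_x$ in place of $T_x$.
Equality holds with $H(x,y)=g_y(x,o)$.
Since $g_o(\cdot,o)=0$, \eqref{cycle} gives
\[
E[T(V)]=E\sum_{i=1}^{m}g_{x_i}(x_{i+1},o)=E\sum_{i=0}^{m-1}g_{x_{i+1}}(x_i,o).
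\]
The term $i=0$ on the right is $R(o,x_1)$.
Now apply Lemma \ref{tour} to $X$ with $T_x=\sigma_x$.
This proves (i) for $t=0$. With the reversed inequalities and $H(o,\cdot)=0$, it proves (ii).

Let $t>0$, $M\ge2$ and $\ell=t/\log M$.
Attach $M$ new leaves to $o$ by edges of resistance $\ell$, and add them to $V$.
The local times at $o$ at which they are reached are independent exponential variables of mean $\ell$, and the law of $T(V)$ for the original set $V$ is unchanged.
On the side of $X$, assign independent exponential times of mean $\ell$ to the new indices, and enlarge the filtration so that they are stopping times.

For a new index $*$, we have $g_*(x,o)=\ell$ for all $x\ne*$, and $g_y(*,o)=R(o,y)$ for all $y\neq *$.
By lack of memory and the second assumption in (i), the hypotheses of Lemma \ref{tour} still hold with $H(x,y)=g_y(x,o)$. Hence
\[
E[\C(V)\vee S_M]\le E[T(V)\vee S_M'],
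\]
where each of $S_M$ and $S_M'$ is the maximum of $M$ independent exponential variables of mean $\ell$.
Both converge to $t$ in $L^1$ as $M\to\infty$, which proves (i).
\end{proof}

\section{Estimates for trees}\label{trees}

We now estimate $T$ for the two trees that will be compared with $X$.
Throughout this section, $n\ge1$ and
\[
m_\theta(j)=2j\log2-\theta\log(1+j).
\]

The first tree describes a quadrant.
A dyadic square is a set $2^ju+\{1,\dots,2^j\}^2$ with $j\ge0$ and $u\in\Z_{\ge0}^2$.
Its weight $w(Q)$ is $1$, $2$ or $4$ according as it meets neither, one or both of the lines $\{y_1=1\}$ and $\{y_2=1\}$.
The vertices of $\mathcal Q_n$ are the dyadic squares contained in $\{1,\dots,2^n\}^2$, and the largest is the root.
Each other square $Q$ is joined to its parent by an edge of length $w(Q)\log2$.
Finally, each singleton $\{y\}$ carries a pendant edge of length $K+3\log 2$, whose tip we identify with $y$.

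\begin{prp}\label{upper}
In $\mathcal Q_n$, let $V_{1/2}$ be the set of all tips, and let $V_1$ be the set of tips $y$ with $y_1\wedge y_2=1$. Then
\[
E\big(T(V_\theta)-m_\theta(n)^2/2\big)_+\lesssim n,\qquad\theta\in\{1/2,1\}.
\]
\end{prp}

The second tree describes a Cantor set of positive density in dimension $\lambda\in\{1,2\}$. For $0\le k\le n$, put
\[
\gamma_k=\frac{2^{n-k}}{(3+k\wedge(n-k))^2},\qquad s_k=\frac2\lambda\log\frac{\gamma_0}{\gamma_k}.
\]
Note that $9/8\le\gamma_k/\gamma_{k+1}\le32/9$.
Let $\mathcal S_{n,\lambda}$ be the $2^\lambda$-ary tree of depth $n$ whose $k$-th generation lies at height $s_k$, with a pendant edge of length $1$ at each leaf.

\begin{prp}\label{lower}
If $V$ is the set of tips of $\mathcal S_{n,\lambda}$, then $E[T(V)]\ge m_{1/\lambda}(n)^2/2-Cn$.
\end{prp}

\subsection{Barrier estimates}

Let $\lambda\in\{1/2,1,2\}$, $\theta\in\{1/2,1\}$ and $\kappa\in\{-2,0,8\}$.
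For $0\le s\le h$, set $\br s=1+s\wedge(h-s)$ and
\begin{equation}\label{barrier}
\psi(s)=\lambda(h-s)-\theta\log(1+h-s)+\kappa\log\br s+C_0 .
\end{equation}
Here $C_0$ is a universal constant, chosen so that $\psi(s)\ge1+\lambda(h-s)/2$ in all cases.
The next lemma is a standard ballot estimate, and we include a proof in Appendix \ref{appA}.

\begin{lem}\label{ballot}
Let $0<s\le h$ and $y,z>0$.
The probability that a Brownian bridge of length $s$ from $\psi(0)+y$ to $\psi(s)+z$ stays above $\psi$ is comparable to $1-e^{-2yz/s}$.
\end{lem}

\begin{lem}\label{bessel}
Let $Z$ be a Bessel process of dimension $0$ started at $\psi(0)+y$, where $y>0$.
Let $\mathcal A_s$ be the event that $Z>\psi$ on $[0,s]$.
\begin{itemize}
\item[(i)] For $0\le s\le h$,
\[
E\big[e^{-\frac32\lambda(Z_s-\psi(s))};\mathcal A_s\big]\lesssim e^{-\frac34\lambda y}\,e^{-\lambda^2s/2}\,(1+s)^{-3/2}\Big(\frac{1+h}{1+h-s}\Big)^{\frac12+\lambda\theta}\br s^{\lambda\kappa}.
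\]
If $\lambda\theta=1$, the right-hand side is at most $e^{-\frac34\lambda y}e^{-\lambda^2s/2}\br s^{\lambda\kappa}$.
\item[(ii)] If $\lambda\theta=1$, $y=1$ and $h\ge1/10$, then $P(\mathcal A_h,\,Z_{h+1}=0)\gtrsim e^{-\lambda^2h/2}$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of {\rm(i)}]
The case $s=0$ is clear. Put $a=\psi(0)+y$ and
\[
u=a-\psi(s)=\lambda s+y-\theta\log\frac{1+h}{1+h-s}-\kappa\log\br s .
\]
Let $p_s$ be the centered Gaussian density of variance $s$.
By (B2) and Lemma \ref{ballot}, the expectation is at most a constant times
\[
\sqrt{\frac a{\psi(s)}}\int_0^\infty e^{-\frac32\lambda z}\,p_s(u-z)\Big(1\wedge\frac{yz}s\Big)dz .
\]
For $s\ge1$, use $p_s(u-z)\le s^{-1/2}e^{\lambda^2s/2-\lambda(u-z)}$.
For $s<1$, bound the integral by $\int_\R e^{-\lambda z}p_s(u-z)\,dz=e^{\lambda^2s/2-\lambda u}$.
In both cases the integral is $\lesssim(1+y)(1+s)^{-3/2}e^{\lambda^2s/2-\lambda u}$.
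Also, $a/\psi(s)\lesssim(1+y)(1+h)/(1+h-s)$.
Substituting $u$ and using $(1+y)^{3/2}e^{-\lambda y}\lesssim e^{-\frac34\lambda y}$ gives the bound.
The last assertion follows from $1+h\le(1+s)(1+h-s)$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Restrict to $z=Z_h-\psi(h)\in[1,2]$.
By (B1), absorption by time $h+1$ then has conditional probability at least $c$.
Since $\int_0^h\psi^{-2}\le2/\lambda$, the density in (B2) is $\gtrsim(1+h)^{1/2}$ on these paths.
With $u$ as above and $s=h$,
\[
\frac{(u-z)^2}{2h}=\frac{\lambda^2h}2-\log(1+h)+O(1),
\]
so $p_h(u-z)\gtrsim(1+h)^{1/2}e^{-\lambda^2h/2}$.
By Lemma \ref{ballot}, the bridge stays above $\psi$ with probability $\gtrsim(1+h)^{-1}$.
The product of these bounds gives the result.
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Proposition \ref{upper}]
Call a tip \emph{relevant} if $\theta=1/2$, or if $\theta=1$ and it lies on one of the two lines.
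The tree of descendants of a dyadic square $Q$, with its relevant tips, depends only on the weight $w$ and the side $2^j$ of $Q$.
Let $q_{w,j}(a)$ be the probability that $Z$ vanishes at one of these tips, given $Z_Q=a$. We claim that
\begin{equation}\label{tail}
q_{w,j}(a)\lesssim\exp\Big(-\frac3{2w}\big(a-m_\theta(j)\big)\Big),\qquad a\ge0,\ j\ge0 .
\end{equation}
We prove this successively for $w=1,2,4$ when $\theta=1/2$, and for $w=2,4$ when $\theta=1$.
In both cases the first value is $w=2\theta$.

The square $Q$ and its descendants of weight $w$ form a subtree, which we call the spine.
Its branching number is $4$, $2$ or $1$ for $w=1$, $2$ or $4$, and its height is $h=wj\log2$.
With $\lambda=2/w$, it has at most $e^{\lambda^2s/2}$ vertices at height $s$ above $Q$.
Use the barrier \eqref{barrier}, with $\kappa=-2$ if $w=2\theta$ and $\kappa=0$ otherwise.
Since $\psi(0)=m_\theta(j)+O(1)$, it suffices to treat $a=\psi(0)+y$ with $y>0$.

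Suppose that $Z$ vanishes at a relevant tip.
Then there is a spine vertex $v$ such that $Z>\psi$ on the path from $Q$ to $v$, and one of the following happens:
\begin{itemize}
\item[(a)] $Z$ meets $\psi$ on a spine edge from $v$ to a child;
\item[(b)] $Z$ vanishes at a relevant tip of the part of the tree that leaves the spine at $v$.
\end{itemize}
Let $v$ have height $s$, and condition on $Z_v=\psi(s)+z$ with $z>0$.
We check that both events have probability $\lesssim e^{-\frac32\lambda z}$.

For (a), the edge lengths, the slope of $\psi$, and the drift of $Z$ above $\psi$ are all bounded, so a Gaussian tail bound applies.
For (b), if $v$ is a singleton, then the part in question is a pendant edge, and (B1) applies.
Otherwise, let $v$ have side $2^i$ with $i\ge1$.
If $w=2\theta$, no relevant tip leaves the spine at $v$.
If $w>2\theta$, the part leaving the spine embeds, with its root and its relevant tips, into the tree of descendants of a square of weight $w/2$ and side $2^i$.
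Indeed, the children of a square have weights
\[
(1,1,1,1),\quad(2,2,1,1),\quad(4,2,2,1)\qquad\text{for }w=1,2,4,\text{ respectively}.
\]
In this case $\kappa=0$, so $\psi(s)=m_\theta(i)+O(1)$.
The previous case of \eqref{tail} then gives the bound $e^{-3z/w}=e^{-\frac32\lambda z}$.

Sum over $v$ and apply Lemma \ref{bessel}(i). This gives
\[
q_{w,j}(a)\lesssim e^{-\frac34\lambda y}\sum_s(1+s)^{-3/2}\Big(\frac{1+h}{1+h-s}\Big)^{\frac12+\lambda\theta}\br s^{\lambda\kappa},
\]
where $s$ runs over the multiples of $w\log2$ in $[0,h]$.
If $w=2\theta$, then $\lambda\theta=1$ and $\lambda\ge1$, so the sum is at most $\sum_s\br s^{-2}\lesssim1$.
Otherwise $\lambda\theta\le1/2$, and splitting at $h/2$ bounds the sum by a constant times $1+(1+h)^{-1/2}\log(2+h)\lesssim1$.
This proves \eqref{tail}.

The case $w=4$, $j=n$ says that $P(\sqrt{2T(V_\theta)}>m_\theta(n)+y)\lesssim e^{-3y/8}$.
Multiply by $m_\theta(n)+y$ and integrate over $y>0$.
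\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Proposition \ref{lower}]
Put $b=2^\lambda$ and $\bar m(h)=\lambda h-\lambda^{-1}\log(1+h)$.
Fix a vertex $v$ of generation $j<n$, and let $h=s_n-s_j\ge1/10$. We first show that
\begin{equation}\label{positive}
P(Z\text{ vanishes at a tip above }v\mid Z_v=a)\ge c,\qquad 0\le a\le\bar m(h).
\end{equation}
Let $\psi$ and $\psi_0$ be the barriers \eqref{barrier} with $\theta=1/\lambda$, for $\kappa=8$ and $\kappa=0$ respectively.
The probability in \eqref{positive} is non-increasing in $a$, so we may take $a=\psi(0)+1$.
Call a tip above $v$ \emph{good} if $Z>\psi$ on $[0,h]$ along its ray from $v$, and $Z=0$ at the tip.
By Lemma \ref{bessel}(ii), the number $S$ of good tips satisfies
\[
E[S]\gtrsim b^{n-j}e^{-\lambda^2h/2}.
\]

Suppose that $Z_s=\psi_0(s)+z$ on some ray, with $z>0$.
Apply (B1), and Lemma \ref{bessel}(i) to $\psi_0$ on $[s,h]$.
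The conditional probability that the tip of this ray is good is then $\lesssim e^{-\frac34\lambda z}e^{-\lambda^2(h-s)/2}$.

Now take two tips whose last common ancestor is in generation $k$, where $j\le k<n$, and put $s=s_k-s_j$.
Since $\psi(s)-\psi_0(s)=8\log\br s$, the probability that both are good is at most a constant times
\[
e^{-\lambda^2(h-s)}\br s^{-12\lambda}E\big[e^{-\frac32\lambda(Z_s-\psi(s))};\mathcal A_s\big]
\lesssim e^{-\lambda^2h+\lambda^2s/2}\br s^{-4\lambda}.
\]
The final bound also holds for identical tips, with $k=n$ and $s=h$, by the one-ray estimate at height $0$.
There are at most $b^{2(n-j)-(k-j)}$ ordered pairs for each $k$.
Writing $d_k=1+(k-j)\wedge(n-k)$, we have $\br s\asymp d_k$ and
\[
e^{\lambda^2s/2}=\Big(\frac{\gamma_j}{\gamma_k}\Big)^{\lambda}=b^{k-j}\Big(\frac{3+k\wedge(n-k)}{3+j\wedge(n-j)}\Big)^{2\lambda}\le b^{k-j}d_k^{2\lambda}.
\]
Hence $E[S^2]/E[S]^2\lesssim\sum_{k=j}^nd_k^{-2\lambda}\lesssim1$, and the Cauchy--Schwarz inequality gives \eqref{positive}.

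Next let $m=\bar m(s_n)=m_{1/\lambda}(n)+O(1)$.
Start $Z$ at the root from $m-y$, where $0<y\le m$.
Let $j$ be the largest index with $s_j\le y/(2\lambda)$. Then
\[
cy-1\le j<n,\qquad \bar m(s_n-s_j)\ge m-y/2 .
\]
The drift of $Z$ is negative, so each vertex $v$ of generation $j$ satisfies $P(Z_v>m-y/2)\le e^{-y/4}$.
By Markov's inequality, with probability at least $1-2e^{-y/4}$, at least half of these vertices have $Z_v\le m-y/2$.
Their subtrees are conditionally independent, and \eqref{positive} applies to each of them. Therefore
\[
P\big(\sqrt{2T(V)}\le m-y\big)\le2e^{-y/4}+(1-c)^{b^j/2}.
\]
Integrating in $y$ gives $E(m-\sqrt{2T(V)})_+\lesssim1$.
Since $T(V)\ge m^2/2-m\,(m-\sqrt{2T(V)})_+$, the proof is complete.
\end{proof}

\section{Estimates for cover times}\label{cover}

We now combine Sections \ref{comp} and \ref{trees}.
If $n\ge1$ and $2^n\asymp N$, then
\begin{equation}\label{centering}
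m_{1/2}(n)^2/2=t_N+O(\log N),\qquad m_1(n)^2/2=t_N^\partial+O(\log N).
\end{equation}

\begin{proof}[Proof of Theorem \ref{criterion}{\rm(i)}]
Cover $V$ by its intersections with the four quadrants of $\Lambda_N$.
The cover time of $V$ is the maximum of their cover times, so it suffices to treat one of them.
After a reflection, we may assume that $\delta_i(y)=y_i$ on $V$.
Choose $n$ with $2^{n-1}<N\le2^n$, and regard $V$ as a set of tips of $\mathcal Q_n$.

The dyadic square of side $2^i$ containing $y$ has weight
\[
1+1_{\{y_1\le2^i\}}+1_{\{y_2\le2^i\}}+1_{\{y_1\vee y_2\le2^i\}} .
\]
For $u\ge1$, we have $\sum_{i=0}^{j-1}1_{\{u\le2^i\}}\log2\ge\log_+(2^j/u)-\log2$.
Thus the distance from the tip $y$ to its ancestor of side $2^j$ is at least $D(2^j,y)+K$.
If this ancestor contains $x$, then $|x-y|\le2^j$. Hence
\[
g_y(x,o)\ge D(|x-y|,y)+K,\qquad R(o,y)\ge D(N,y)+K .
\]
By (A1), Theorem \ref{compare}(i) applies.
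Proposition \ref{upper} and \eqref{centering} give both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}{\rm(ii)}]
Put $\lambda=2$ under (A2) and $\lambda=1$ under (A3).
In both cases we may identify $V$ with $\{1,\dots,N\}^\lambda$, and $E_z[\sigma_y]\ge\frac2\lambda\log|x-y|-K$ for $z\in A_x$.
Let $M=9e^{K+1}$, and let $n$ be the largest integer with $(1+M)2^n\le N$.
We may assume $n\ge1$, since the assertion is trivial for bounded $N$.

Define integers $v_{n-1},\dots,v_0$ by $v_k=\lceil M\gamma_k\rceil+\sum_{k<i<n}v_i$. Then
\[
1+\sum_{k<n}v_k=1+\sum_{k<n}2^k\lceil M\gamma_k\rceil\le(1+M)2^n ,
\]
because $\sum_{k<n}(3+k\wedge(n-k))^{-2}<1$.
The tips of $\mathcal S_{n,\lambda}$ correspond to words $(e_0,\dots,e_{n-1})$ with letters in $\{0,1\}^\lambda$.
Identify such a word with the point $(1,\dots,1)+\sum_kv_ke_k$ of $V$.

If the last common ancestor of two distinct tips $x,y$ is in generation $k$, then their words first differ at index $k$.
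Consequently $|x-y|\ge M\gamma_k$, and for $z\in A_x$,
\[
E_z[\sigma_y]\ge\frac2\lambda\log(M\gamma_k)-K\ge\frac2\lambda\log(9\gamma_k)+1=s_n-s_k+1=g_y(x,o).
\]
Apply Theorem \ref{compare}(ii) to this subset of $V$.
Since $R(o,y)=s_n+1\lesssim\log N$, Proposition \ref{lower} and \eqref{centering} complete the proof.
\end{proof}

\section{Examples}\label{ex}

In each example we combine the two parts of Theorem \ref{criterion} through the identity
\begin{equation}\label{abs}
E|Y-t|=2E(Y-t)_+-(E[Y]-t).
\end{equation}

\subsection{The grid with free boundary}

Give the edges of $\Lambda_N$ unit conductances, and take $A_x=\{x\}$.
We allow any speed measure $\mu$ such that
\begin{equation}\label{potential}
\max_{x\in\Lambda_N}\sum_{z\in\Lambda_N}\mu(z)\log\frac{N}{1\vee|x-z|}\le K\mu(\Lambda_N).
\end{equation}

\begin{prp}\label{grid}
Assume \eqref{potential}, and put $\beta=\mu(\Lambda_N)/(2\pi)$. Then
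\begin{equation}\label{gridhit}
E_x[\sigma_y]=\beta\big(D(|x-y|,y)+O(1)\big),\qquad x\ne y,
\end{equation}
and, for every starting point,
\[
E|\C(\Lambda_N)-\beta t_N|+E|\C(\partial\Lambda_N)-\beta t_N^\partial|\lesssim\beta\log N .
\]
\end{prp}

\begin{proof}
On the torus $(\Z/2N\Z)^2$, write $\Delta f(u)=\sum_{v\sim u}(f(v)-f(u))$, and let $\|\cdot\|$ be the distance from $0$ induced by the maximum norm.
Let $G$ be the mean-zero solution of $-\Delta G=1_{\{0\}}-(2N)^{-2}$.
We recall in Appendix \ref{appB} that
\begin{equation}\label{torus}
G(u)=\frac1{2\pi}\log\frac N{1\vee\|u\|}+O(1).
\end{equation}
For $x,y\in\Lambda_N$, put $G_N(x,y)=\sum_{y'}G(x-y')$, where $y'$ runs over the four images of $y$ under the reflections $y_i\mapsto1-y_i$, including $y$ itself.
The kernel $G_N$ is symmetric, and $-\Delta G_N(\cdot,y)=1_{\{y\}}-N^{-2}$ for the Laplacian of the grid.
Hence $R(x,y)=G_N(x,x)+G_N(y,y)-2G_N(x,y)$. By \eqref{green} and \eqref{hit},
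\[
E_x[\sigma_y]=\mu(\Lambda_N)\big(G_N(y,y)-G_N(x,y)\big)+\sum_z\big(G_N(x,z)-G_N(y,z)\big)\mu(z).
\]
Every image satisfies $\|x-y'\|\ge|x-y|$.
By \eqref{torus} and \eqref{potential}, the last sum is therefore $O(\beta)$.

Let $r=|x-y|\ge1$ and $\rho=\|y-y'\|$.
Then $r\vee(\rho-r)\le\|x-y'\|\le r+\rho$, so $\|x-y'\|\asymp r\vee\rho$ and
\[
G(y-y')-G(x-y')=\frac1{2\pi}\log_+\frac r{1\vee\rho}+O(1).
\]
The four values of $\rho$ are $0$, $2\delta_1(y)-1$, $2\delta_2(y)-1$ and $2(\delta_1(y)\vee\delta_2(y))-1$.
Summing over the images gives \eqref{gridhit}.

Measure time in units of $\beta$.
With a larger constant $K$, (A1) then holds for every $V\subseteq\Lambda_N$, and (A2) holds.
So does (A3), because $D(r,y)\ge2\log r$ on $\partial\Lambda_N$.
Theorem \ref{criterion} and \eqref{abs} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\mu(x)=\deg(x)$.
Then \eqref{potential} holds with a universal constant, and $\beta=\frac2\pi N(N-1)$.
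The walk is simple random walk with independent holding times of mean and variance $1$.
Thus $E[\tau_N]=E[\C(\Lambda_N)]$, and
\[
E|\C(\Lambda_N)-\tau_N|\le E[\tau_N]^{1/2}\lesssim N\log N .
\]
The same holds for the boundary.
Proposition \ref{grid} now gives the two upper bounds.

For the lower bound, put $\eta=1/50$, and suppose that $E|\tau_N-t|\le\eta^2N^2\log N$ for some $t$ and some large $N$.
By the first part, $t\ge N^2\log N$.
For $i=1,2$, let $n_i=\lfloor t-i\eta N^2\log N\rfloor$, and let $U_i$ be the set of vertices not visited by step $n_i$. Then
\[
E(\tau_N-n_i)_+\le3\eta N^2\log N,\qquad P(U_1=\emptyset)\le\eta .
\]
Write $Y$ for the discrete-time walk.
If $U_i$ contains a vertex at distance at least $\sqrt N$ from $Y_{n_i}$, then by \eqref{gridhit} the conditional mean of $\tau_N-n_i$ is at least $\frac14N^2\log N$.
This event therefore has probability at most $12\eta$.
As $U_1\subseteq U_2$, we obtain
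\[
P\big(|Y_{n_1}-Y_{n_2}|\le2\sqrt N\big)\ge1-25\eta=1/2 .
\]
However, $n_1-n_2\ge N^2$, and transition probabilities over at least $N^2$ steps are $O(N^{-2})$.
So this probability is $O(1/N)$, a contradiction.
\end{proof}

\subsection{Two-dimensional Bouchaud trap model}

Let $(\xi_x)_{x\in\Z^2}$ be independent, with $\mathbb P(\xi_x>u)=u^{-\alpha}$ for $u\ge1$.
The symmetric Bouchaud trap model on $\Lambda_N$ is the walk with unit conductances and $\mu(x)=\xi_x$.

\begin{cor}
Let $\alpha>1$. For almost every environment,
\[
\sup_{N\ge3}\ \max_{x\in\Lambda_N}\ \frac1{N^2\log N}\,E_x\Big|\C(\Lambda_N)-\frac{\mathbb E[\xi_0]}{2\pi}N^2t_N\Big|<\infty .
\]
\end{cor}

\begin{proof}
Fix $1<p<\alpha\wedge2$.
By the strong law of large numbers, $N^{-2}\sum_{z\in\Lambda_N}\xi_z^p$ is almost surely bounded.
Since $\mu(\Lambda_N)\ge N^2$, H\"older's inequality gives \eqref{potential} with a random $K$ that does not depend on $N$.
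The Marcinkiewicz--Zygmund strong law gives $\mu(\Lambda_N)=\mathbb E[\xi_0]N^2+o(N^{2/p})$.
Now apply Proposition \ref{grid}.
\end{proof}

\subsection{Reflecting Brownian motion}\label{rbm}

Let $\Omega\subset\mathbb C$ be a bounded simply connected domain with smooth boundary and area $|\Omega|$.
Let $X$ be Brownian motion in $\overline\Omega$, with generator $\frac12\Delta$ and normal reflection.
Denote by $\C_\varepsilon$ the time it needs to come within distance $\varepsilon$ of every point.
For points of $\mathbb C$, $|\cdot|$ is the modulus.

\begin{thm}
For all small $\varepsilon$ and every starting point,
\[
E\Big|\C_\varepsilon-\frac{|\Omega|}\pi\log\frac1\varepsilon\Big(2\log\frac1\varepsilon-\log\log\frac1\varepsilon\Big)\Big|\lesssim\log\frac1\varepsilon .
\]
\end{thm}

\begin{proof}
Let $\phi$ be a conformal map from $\Omega$ onto the unit disc.
By the Kellogg--Warschawski theorem, it extends to a smooth diffeomorphism of the closures.
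For $p\in\Omega$, put
\[
U_p(z)=\log|\phi(z)-\phi(p)|+\log\big|1-\overline{\phi(p)}\phi(z)\big| .
\]
In the closed disc, $|1-\bar\omega\zeta|\asymp|\zeta-\omega|+1-|\omega|$. Hence
\begin{equation}\label{neumann}
U_p(z)=\log|z-p|+\log\big(|z-p|+\operatorname{dist}(p,\partial\Omega)\big)+O(1).
\end{equation}
The function $U_p$ is harmonic away from $p$.
Its outward normal derivative is $|\phi'|$, which does not depend on $p$ and has integral $2\pi$ over $\partial\Omega$.
So there is a smooth function $v$ on $\overline\Omega$ with $\Delta v=2\pi/|\Omega|$ and with normal derivative $|\phi'|$.
Let $\sigma$ be the hitting time of a closed neighbourhood of $p$ that does not contain $z$.
It\^o's formula for $U_p-v$ gives
\begin{equation}\label{dynkin}
\frac\pi{|\Omega|}E_z[\sigma]=U_p(z)-E_z[U_p(X_\sigma)]+O(1).
\end{equation}

Fix a bi-Lipschitz homeomorphism $\Psi:[0,1]^2\to\overline\Omega$.
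For $x\in\Lambda_N$, let $A_x$ be the image of the closed square of side $1/(2N)$ centered at $(x-(\frac12,\frac12))/N$.
Let $p_x$ be the image of its center. Then:
\begin{itemize}
\item $|z-p_y|\asymp1/N$ for $z\in\partial A_y$;
\item $|z-p_y|\asymp|x-y|/N$ for $z\in A_x$ and $x\neq y$;
\item $\operatorname{dist}(p_y,\partial\Omega)\asymp(\delta_1(y)\wedge\delta_2(y))/N$.
\end{itemize}
By \eqref{neumann} and \eqref{dynkin}, for $z\in A_x$ and $x\ne y$,
\[
\frac\pi{|\Omega|}E_z[\sigma_y]=\log|x-y|+\log_+\frac{|x-y|}{\delta_1(y)\wedge\delta_2(y)}+O(1).
\]
For arbitrary $z$, the same expression with $N$ in place of $|x-y|$ is an upper bound.
Thus (A1) and (A2) hold when time is measured in units of $|\Omega|/\pi$.

If $N=\lfloor c/\varepsilon\rfloor$ with $c$ small, then each $A_x$ contains a closed ball of radius $\varepsilon$, so $\C(\Lambda_N)\le\C_\varepsilon$.
If $N=\lceil C/\varepsilon\rceil$ with $C$ large, then each ball of radius $\varepsilon$ centered in $\overline\Omega$ contains some $A_x$, so $\C_\varepsilon\le\C(\Lambda_N)$.
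Changing $N$ by a bounded factor changes $t_N$ by $O(\log N)$.
Theorem \ref{criterion} and \eqref{abs} give the result.
\end{proof}

\appendix

\section{Proof of Lemma \ref{ballot}}\label{appA}

Let $f$ be $\psi$ minus its chord on $[0,s]$.
Let $\beta$ be a Brownian bridge of length $s$ from $y$ to $z$, and put $\bar\beta_u=\beta_u-E[\beta_u]$.
We must compare $P(\beta>f)$ with $P(\beta>0)=1-e^{-2yz/s}$.

We have $|\psi'(u)+\lambda|\lesssim\br u^{-1}$.
The measure $|\psi''|$ has density $O(\br u^{-2})$ and an atom of size $O((1+h)^{-1})$ at $h/2$.
With $\rho(u)=\sqrt{u\wedge(s-u)}$, it follows that
\[
\int_0^sf'(u)^2du\lesssim1,\qquad\int_{(0,s)}\rho(u)\,|f''|(du)\lesssim1 .
\]
By the Cameron--Martin formula and integration by parts,
\[
P(\beta>f)=e^{-\frac12\int (f')^2}\,E\big[e^{J}\,\big|\,\beta>0\big]\,P(\beta>0),\qquad J=\int_{(0,s)}\bar\beta_u\,f''(du).
\]

Given $\beta>0$, the variables $\bar\beta_u/\rho(u)$ have uniformly Gaussian tails, as we now check.
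The conditioned process is a three-dimensional Bessel bridge.
It is therefore the norm of a three-dimensional Brownian bridge from a point of norm $y$ to a random point of norm $z$.
By the triangle inequality, $\bar\beta_u$ is at most the norm of a centered three-dimensional bridge at time $u$, which bounds the upper tail.
For the lower tail, $P(\beta>0\mid\beta_u=x)$ is non-decreasing in $x$, so the conditioning increases $\beta_u$ stochastically.

Jensen's inequality, applied with the finite measure $\rho(u)|f''|(du)$, now gives $E[e^{|J|}\mid\beta>0]\le C$.
Hence $C^{-1}\le E[e^{J}\mid\beta>0]\le C$. \qed

\section{Proof of \eqref{torus}}\label{appB}

We may assume that $N$ is large.
Let $\mathfrak a$ be the potential kernel of $\Z^2$, normalized by $\Delta\mathfrak a=1_{\{0\}}$.
By \cite[Theorem 4.4.4]{LL}, $\mathfrak a(u)=\frac1{2\pi}\log|u|_2+c_0+O(|u|^{-2})$, where $|\cdot|_2$ is the Euclidean norm.
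Take a smooth function $\chi$ that equals $1$ on $[-\frac14,\frac14]^2$ and vanishes outside $[-\frac12,\frac12]^2$.
Define a function on the torus by
\[
\widetilde G(u)=\chi(u/N)\Big(\frac1{2\pi}\log N+c_0-\mathfrak a(u)\Big).
\]
It satisfies \eqref{torus}, and its mean is $O(1)$.

For $|u|\le N/5$, we have $-\Delta\widetilde G=1_{\{0\}}$.
For $|u|\ge N/6$, $\widetilde G$ is a fixed smooth function of $u/N$ plus $O(N^{-2})$.
Thus $f=-\Delta(G-\widetilde G)$ has mean zero and $\|f\|_\infty\lesssim N^{-2}$.
The walk on the torus mixes in time $O(N^2)$, so $\|e^{t\Delta}f\|_\infty\lesssim N^{-2}e^{-ct/N^2}$.
Up to its mean, $G-\widetilde G$ equals $\int_0^\infty e^{t\Delta}f\,dt=O(1)$. \qed

\end{document}
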